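\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),topsep=3pt,itemsep=2pt,parsep=0pt}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^d_+}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oL}{\overline{\mathcal{L}}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\1}{\mathbf{1}}

\title{A Short Proof of the Measurability of Semimartingale Characteristics in the Probability Law}
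\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a c\`adl\`ag adapted process. By a theorem of Neufeld and Nutz, the laws $P$ which make $X$ a semimartingale form a Borel set, and the characteristics $(B^P,C,\nu^P)$ can be chosen jointly measurable in $(P,\omega,t)$. We give a short proof of this theorem under its original hypotheses. The martingale part of a semimartingale is read off from its covariations with bounded martingales, so that only a Radon--Nikodym derivative has to be chosen measurably. The Borel property of the set of semimartingale laws is then a consequence. No compactness argument has to be made measurable, and the Bichteler--Dellacherie theorem is not used.
\end{abstract}

\section{Introduction}

This paper is about the way in which the characteristics of a semimartingale depend on the probability measure. The example to keep in mind is the canonical process $X$ on the space of c\`adl\`ag paths. Each semimartingale law $P$ determines a drift $B^P$, a diffusion part $C^P$ and a jump compensator $\nu^P$, but only outside a $P$-nullset. Since no single measure dominates all these laws, it is not clear that the versions can be fitted together into a measurable function of $(P,\omega,t)$.

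Neufeld and Nutz \cite[Theorem~2.5]{NN14} proved that they can, that $C^P$ need not depend on $P$, and that the set $\fP_{sem}$ of semimartingale laws is Borel. Their theorem makes dynamic programming available for sets of laws which are defined by constraints on the characteristics. It underlies the construction of nonlinear L\'evy processes \cite{NN17} and is a basic input in recent work on backward equations with jumps \cite{PRS26}.

The proof in \cite{NN14}, which is the only one we know of, rebuilds the structure theory of semimartingales with $P$ as a parameter. It begins with a measurable version of Koml\'os' lemma. This is used to go through the proofs of the Doob--Meyer and Bichteler--Dellacherie theorems from \cite{BSV12,BSV11} while keeping track of measurability, and the resulting decompositions are pasted along stopping times that depend on $P$. The Borel property of $\fP_{sem}$ is derived separately from a criterion in \cite{BSV11}.

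Our approach is to take the decomposition under each $P$ as given by the classical theory, and to look for a formula which identifies it. Let $Y$ be a special semimartingale with martingale part $M^P$. If $[Y]_\infty$ is integrable, then for every event $F$,
\begin{equation}\label{eq:intro}
  E^P[\1_F M^P_t]=E^P\big[[Y,N^P]_t\big],\quad\text{where } N^P_s=P[F\,|\,\cF_{s+}].
\end{equation}
The right-hand side makes no reference to the decomposition, and it is measurable in $P$ because the bracket is a limit of Riemann sums. Thus $M^P_t$ is the density of a signed measure that depends measurably on $P$, and such densities have measurable versions. Moreover, if the jumps of $Y$ are bounded, then $[Y]$ is made bounded by stopping times that do not depend on $P$. None of this requires $\fP_{sem}$ to be measurable, so we can reverse the order of \cite{NN14}: we extend $P\mapsto M^P$ measurably to all laws and recognize $\fP_{sem}$ as the set on which the extension leaves a remainder of finite variation. These two steps replace the whole chain of arguments described above.

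The individual ingredients are classical. Identity \eqref{eq:intro} follows from Yoeurp's lemma and expresses that predictable processes of finite variation are natural. Orthogonality relations of this kind appear in the work of Graversen and Rao \cite{GR85}, see also \cite{CJMS06}, and the pairing $E[[Y,N]_\infty]$ is used in Lowther's proof of the Bichteler--Dellacherie theorem \cite{Lowther11}. Measurable densities are due to Doob, see \cite[V.58]{DM82}, and our handling of measurable versions is in the spirit of Stricker and Yor \cite{SY78} and of \cite[Lemmas~3.1 and~3.2]{NN14}. For the second and third characteristics we use, with some shortcuts, the same devices as \cite{NN14}: the pathwise calculus of Bichteler \cite{Bichteler81} and Karandikar \cite{Karandikar95}, and the disintegration from the proof of \cite[II.1.8]{JS03}. No result of \cite{NN14} is assumed, and all the stochastic calculus that we quote is textbook material for one fixed measure.

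Section~\ref{se:main} fixes the notation and states the theorem. Section~\ref{se:aux} provides measurable densities and the pathwise quadratic variation. The core of the proof is in Section~\ref{se:can}, on the canonical decomposition, and Section~\ref{se:sem}, on the set $\fP_{sem}$. The three characteristics are assembled in Section~\ref{se:char}.

\section{Main Result}\label{se:main}

\subsection{Definitions and Notation}\label{se:notation}

We adopt the setting of \cite{NN14}. Throughout, $\Omega$ is a separable metric space, $\cF=\cB(\Omega)$, and $\F=(\cF_t)_{t\ge0}$ is a filtration of separable (that is, countably generated) sub-$\sigma$-fields of $\cF$. Its right-continuous version is $\F_+$, and $\F^P_+$ is the usual augmentation under $P$. A path property holds for \emph{every} $\omega$ unless it is qualified by ``$P$-a.s.''

The set $\fP(\Omega)$ of probability measures carries the topology of weak convergence, for which the maps $P\mapsto P[F]$, $F\in\cF$, are Borel. Any subset $\fP\subseteq\fP(\Omega)$, measurable or not, carries the trace $\sigma$-field $\cB(\fP)$. We use freely that integrating a jointly measurable function against a finite kernel gives a measurable function. In particular, $P\mapsto E^P[f(P,\cdot)]$ is measurable if $f$ is measurable and the expectations are defined.

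The predictable $\sigma$-field $\cP$ is generated by $\Omega\times\{0\}$ and the sets $F\times(q,\infty)$ with $q\in\Q_+$ and $F\in\cF_q$; in particular, it is separable. Left-continuous, $\F_+$-adapted processes starting at $0$ are $\cP$-measurable. The predictable $\sigma$-field $\cP^P$ of $\F^P_+$ is generated by $\cP$ and the products of $P$-nullsets with Borel subsets of $\R_+$. This has two consequences:
\begin{enumerate}[label=(P\arabic*)]
\item A $\cP^P$-measurable process agrees with a $\cP$-measurable one for $\omega$ outside a $P$-nullset. The same holds for $\cP^P\otimes\cB(\R^d)$ and $\cP\otimes\cB(\R^d)$.
\item An $\cF\otimes\cB(\R_+)$-measurable process which is $P$-indistinguishable from a $\cP^P$-measurable one is itself $\cP^P$-measurable.
\end{enumerate}

Given $P$ and one of the above filtrations, a c\`adl\`ag adapted process $Y$ is a semimartingale if $Y=Y_0+M+D$ $P$-a.s., where $M$ and $D$ are right-continuous, adapted and null at $0$, $M$ is a local martingale, and $D$ is $P$-a.s.\ of finite variation on compact intervals. If $D$ is predictable, the decomposition is called canonical and $D$ is the \emph{drift} of $Y$. In $\F^P_+$, a semimartingale with $|\Delta Y|\le c$ has a unique canonical decomposition, and $|\Delta M|\le2c$ $P$-a.s.\ \cite[I.4.24]{JS03}.

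Let $X$ be a c\`adl\`ag, $\F$-adapted process in $\R^d$ with jump measure $\mu^X$. For a $\cP\otimes\cB(\R^d)$-measurable $W\ge0$, the process
\[
  W*\mu^X_t=\sum_{0<s\le t}W(s,\Delta X_s)\1_{\{\Delta X_s\ne0\}}
\]
is $\F$-adapted, as the jump times in $[0,t]$ can be listed by $\cF_t$-measurable random variables. Fix a bounded Borel function $h:\R^d\to\R^d$ with $h(x)=x$ near $0$ and set
\[
  \widetilde X_t=X_t-X_0-\sum_{0<s\le t}\big(\Delta X_s-h(\Delta X_s)\big).
\]
Then $\widetilde X$ is c\`adl\`ag and $\F$-adapted with bounded jumps, and $X-\widetilde X$ has finite variation. If $X$ is a semimartingale, its characteristics are the drift $B$ of $\widetilde X$, the covariation matrix $C$ of the continuous local martingale part, and the compensator $\nu$ of $\mu^X$, each defined up to a nullset. The compensator is the unique predictable random measure such that $E^P[W*\nu_\infty]=E^P[W*\mu^X_\infty]$ for all predictable $W\ge0$ \cite[II.1.8]{JS03}.

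We write $\Sd$ for the cone of symmetric nonnegative definite matrices. Finally, $\oL$ is the set of measures on $\R_+\times\R^d$ which charge neither $\{0\}\times\R^d$ nor $\R_+\times\{0\}$ and which integrate $|x|^2\wedge1$ over each $[0,T]\times\R^d$. It is given the topology generated by the maps
\begin{equation}\label{eq:test}
  \nu\mapsto\int_{[0,T]\times\R^d}f(t,x)\,(|x|^2\wedge1)\,\nu(dt,dx),\quad T\in\N,\ f\in C_b([0,T]\times\R^d),
\end{equation}
which is the topology of the metric used in \cite{NN14}. It embeds $\oL$ into a countable product of spaces of finite measures, and these are separable and metrizable \cite[Theorem~8.9.4]{Bogachev07}. Hence $\oL$ has a countable base, and the maps \eqref{eq:test} also generate its Borel $\sigma$-field.

\subsection{Statement of the Theorem}

The theorem is stated for the raw filtration $\F$, whereas stochastic calculus is more convenient in $\F^P_+$. The following fact about a single measure (cf.\ \cite[Proposition~2.2]{NN14}) connects the two; we include its proof in Section~\ref{se:sem}.

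\begin{proposition}\label{pr:filt}
For any $P\in\fP(\Omega)$, neither the semimartingale property of $X$ nor its characteristics depend on the choice among $\F$, $\F_+$ and $\F^P_+$.
\end{proposition}

\begin{theorem}[Neufeld--Nutz]\label{th:main}
The set $\fP_{sem}$ of all $P\in\fP(\Omega)$ for which $X$ is an $\F$-semimartingale is Borel. There is a Borel map
\[
  \fP_{sem}\times\Omega\times\R_+\ni(P,\omega,t)\mapsto\big(B^P_t(\omega),C_t(\omega),\nu^P(\omega)\big)\in\R^d\times\Sd\times\oL
\]
with the following properties for every $P\in\fP_{sem}$.
\begin{enumerate}
\item The triplet $(B^P,C,\nu^P)$ is a version of the characteristics of $X$ under $P$.
\item The process $B^P$ is right-continuous, $\F_+$-adapted, $\F^P_+$-predictable and $P$-a.s.\ of finite variation.
\item The process $C$ is $\F$-predictable, and $P$-a.s.\ continuous and increasing in $\Sd$.
\item The random measure $\nu^P$ is $\F^P_+$-predictable.
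\end{enumerate}
In addition, $\nu^P(\cdot,dt,dx)=K^P(\cdot,t,dx)\,dA^P_t$ $P$-a.s., with $A$ and $K$ as follows.
\begin{enumerate}[start=5]
\item The map $(P,\omega,t)\mapsto A^P_t(\omega)$ is Borel. Each $A^P$ is right-continuous, $\F_+$-adapted, $\F^P_+$-predictable, $P$-integrable and $P$-a.s.\ increasing.
\item $K^P(\omega,t,dx)$ is a kernel on $\R^d$ which is $\cB(\fP_{sem})\otimes\cF\otimes\cB(\R_+)$-measurable in $(P,\omega,t)$, and $\cP^P$-measurable in $(\omega,t)$ for each $P$.
\end{enumerate}
\end{theorem}

The first assertion is shown in Section~\ref{se:sem} and the rest in Section~\ref{se:char}. From now on, martingales, semimartingales and drifts under $P$ refer to $\F^P_+$ unless another filtration is named.

\section{Auxiliary Results}\label{se:aux}

The three lemmas below are standard in substance, and we prove them in the form in which they are needed. Fix an arbitrary subset $\fP\subseteq\fP(\Omega)$. We say that measures $\rho^P$, $P\in\fP$, \emph{depend measurably on $P$} if $P\mapsto\rho^P(\Gamma)$ is measurable for every measurable set $\Gamma$.

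\begin{lemma}\label{le:doob}
Let $(S,\cS)$ be a separable measurable space.
\begin{enumerate}
\item Let $\rho^P$ be finite measures and $\lambda^P\ll\rho^P$ finite signed measures on $S$, both depending measurably on $P$. There is a measurable $f:\fP\times S\to\R$ such that $f(P,\cdot)$ is a density of $\lambda^P$ with respect to $\rho^P$ for each $P$.
\item Let $\kappa^P$ be finite measures on $S\times\R^d$ depending measurably on $P$, with marginals $\rho^P$ on $S$. There is a probability kernel $\alpha$ from $\fP\times S$ to $\R^d$ such that $\kappa^P(ds,dx)=\alpha^P(s,dx)\,\rho^P(ds)$ for each $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a refining sequence of finite partitions $\pi_n$ which generates $\cS$. With $0/0:=0$, the functions
\[
  f_n(P,s)=\sum_{\Gamma\in\pi_n}\frac{\lambda^P(\Gamma)}{\rho^P(\Gamma)}\,\1_\Gamma(s)
\]
are measurable. By martingale convergence, $f_n(P,\cdot)\to d\lambda^P/d\rho^P$ $\rho^P$-a.e. Let $f=\lim_n f_n$ where the limit exists in $\R$, and $f=0$ elsewhere.

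(ii) A Borel isomorphism allows us to replace $\R^d$ by $[0,1]$. For rational $r\in[0,1]$, let $g_r$ be the density of $\kappa^P(\,\cdot\times[0,r])$ with respect to $\rho^P$ given by (i). Consider the set of all $(P,s)$ such that $r\mapsto g_r(P,s)$ is nonnegative, increasing and right-continuous on the rationals, with $g_1(P,s)=1$. It is described by countably many measurable conditions, each of which holds $\rho^P$-a.e.\ for every $P$. On this set, let $\alpha^P(s,\cdot)$ be the probability measure with $\alpha^P(s,[0,r])=g_r(P,s)$ for all rational $r$; elsewhere, let it be $\delta_0$. The kernel property and the claimed identity extend from the intervals $[0,r]$ to all Borel sets by the monotone class theorem.
\end{proof}

Suppose that for each $P\in\fP$ we are given a real random variable $\xi^P$, defined $P$-a.s. A \emph{version} of the family $(\xi^P)$ is a measurable function $f:\fP\times\Omega\to\R$ such that $f(P,\cdot)=\xi^P$ $P$-a.s.\ for every $P\in\fP$. We call the family \emph{measurable} if it has a version. Sums and products of measurable families are clearly measurable.

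\begin{lemma}\label{le:fam}
Let $\cG\subseteq\cF$ be a separable $\sigma$-field.
\begin{enumerate}
\item If $\xi^P\in L^1(P)$ and $P\mapsto E^P[\1_F\xi^P]$ is measurable for all $F\in\cF$, then $(E^P[\xi^P|\cG])$ has a $\cB(\fP)\otimes\cG$-measurable version. In particular, $(\xi^P)$ is measurable.
\item If $(\xi^P_n)$, $n\in\N$, are measurable families and $\xi^P_n\to\xi^P$ in $P$-probability for each $P$, then $(\xi^P)$ is measurable. If, in addition, each $\xi^P$ is $P$-a.s.\ equal to a $\cG$-measurable variable, there is a $\cB(\fP)\otimes\cG$-measurable version.
\item If $(\xi^P)$ is measurable and $\xi^P\in L^1(P)$, then $(E^P[\xi^P|\cF_{t+}])$ is measurable for all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{le:doob}(i) on $(\Omega,\cG)$ with $\rho^P=P$ and $\lambda^P(F)=E^P[\1_F\xi^P]$. The last claim is the case $\cG=\cF$.

(ii) It suffices to prove the second claim, as the first is the case $\cG=\cF$. By bounded convergence, $E^P[\1_F\arctan\xi^P]=\lim_nE^P[\1_F\arctan\xi^P_n]$ is measurable in $P$. By (i), the family $(\arctan\xi^P)$ has a $\cB(\fP)\otimes\cG$-measurable version $g$. Take $\tan g$ on $\{|g|<\pi/2\}$ and $0$ elsewhere.

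(iii) The families $(E^P[\xi^P|\cF_{t+1/n}])$ are measurable by (i). Now use backward martingale convergence and (ii).
\end{proof}

The last tool is the pathwise quadratic variation of \cite{Bichteler81,Karandikar95}. We only need its left limit, which comes out predictable without any modification.

\begin{lemma}\label{le:qv}
Let $Y$ be a real, c\`adl\`ag, $\F_+$-adapted process. There is a $\cP$-measurable process $Q(Y)$ with values in $[0,\infty]$ which is $P$-indistinguishable from $[Y]_-$ for every $P$ under which $Y$ is a semimartingale.
\end{lemma}

\begin{proof}
Set $\sigma^n_0=0$ and $\sigma^n_{k+1}=\inf\{t>\sigma^n_k:|Y_t-Y_{\sigma^n_k}|>2^{-n}\}$. As $Y$ is c\`adl\`ag, these are $\F_+$-stopping times which tend to infinity with $k$. Hence
\[
  Q^n_t=\sum_{k\ge0}\big(Y_{\sigma^n_{k+1}\wedge t}-Y_{\sigma^n_k\wedge t}\big)^2
\]
is c\`adl\`ag and $\F_+$-adapted, and $Q(Y):=\limsup_nQ^n_-$ is $\cP$-measurable, where $Q^n_{0-}:=0$. If $Y$ is a semimartingale under $P$, integration by parts gives
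\[
  Q^n=[Y]+2\int H^n\,dY,\qquad H^n:=\sum_{k\ge0}(Y_--Y_{\sigma^n_k})\1_{(\sigma^n_k,\sigma^n_{k+1}]},\qquad |H^n|\le2^{-n}.
\]
Write $Y=Y_0+L+J$, where $L$ is a locally square-integrable martingale and $J$ has finite variation \cite[I.4.17]{JS03}. Clearly $\int H^n\,dJ\to0$ locally uniformly. If $\theta$ is a stopping time with $E^P[[L]_\theta]<\infty$, Doob's inequality yields
\[
  E^P\bigg[\sum_n\sup_{t\le\theta}\Big|\int_0^tH^n\,dL\Big|^2\bigg]\le4\sum_n4^{-n}E^P\big[[L]_\theta\big]<\infty.
\]
Thus $Q^n\to[Y]$ locally uniformly $P$-a.s., and the left limits converge as well.
\end{proof}

\section{Measurable Canonical Decomposition}\label{se:can}

We start with the identity \eqref{eq:intro}. It concerns a single measure $P$, which we drop from the notation.

\begin{lemma}\label{le:key}
Let $Y=M+D$ be the canonical decomposition of a real semimartingale with $Y_0=0$ and $E[[Y]_\infty]<\infty$. Then $M$ is an $L^2$-bounded martingale. If $F\in\cF$ and $N$ is the c\`adl\`ag martingale with $N_s=P[F|\cF_{s+}]$, then
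\[
  E[\1_FM_t]=E\big[[Y,N]_t\big],\quad t\ge0.
\]
\end{lemma}

\begin{proof}
Yoeurp's lemma \cite[I.4.49]{JS03} states that the bracket of a predictable finite variation process with a local martingale is a local martingale. It applies to $[D,M]$ and $[D,N]$. We have
\[
  [M]\le[M]+[D]=[Y]-2[D,M].
\]
Taking expectations along a localizing sequence for $[D,M]$ gives $E[[M]_\infty]\le E[[Y]_\infty]<\infty$, which means that $M$ is an $L^2$-bounded martingale \cite[I.4.50]{JS03}. Next,
\[
  MN-[Y,N]=\big(MN-[M,N]\big)-[D,N]
\]
is a local martingale starting at $0$. It is dominated by $\sup_s|M_s|+[Y]_\infty^{1/2}[N]_\infty^{1/2}$, which is integrable since $0\le N\le1$ implies $E[[N]_\infty]\le1$. So it is a martingale, and $E[[Y,N]_t]=E[M_tN_t]=E[\1_FM_t]$.
\end{proof}

Now fix a real, c\`adl\`ag, $\F_+$-adapted process $Y$ with $Y_0=0$ and $|\Delta Y|\le c$ for a constant $c$. Let $\fP_Y$ be the set of all laws under which $Y$ is a semimartingale; we do not yet know that it is Borel. For $P\in\fP_Y$, let $Y=M^P+D^P$ be the canonical decomposition. The $\F_+$-stopping times
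\[
  \tau_m=m\wedge\inf\{q\in\Q_+:Q_q(Y)>m\},\quad m\in\N,
\]
do not depend on $P$. By Lemma~\ref{le:qv} and the bound on the jumps,
\begin{equation}\label{eq:loc}
  \tau_m\uparrow\infty\quad\text{and}\quad[Y]_{\tau_m}\le m+c^2\quad P\text{-a.s.\ for all }P\in\fP_Y.
\end{equation}
In particular, Lemma~\ref{le:key} applies to the stopped process $Y^{\tau_m}$ under every $P\in\fP_Y$.

\begin{proposition}[Canonical Decomposition]\label{pr:can}
The drifts $D^P$ can be chosen such that $(P,\omega,t)\mapsto D^P_t(\omega)$ is measurable on $\fP_Y\times\Omega\times\R_+$ and each $D^P$ is right-continuous, $\F_+$-adapted and $\F^P_+$-predictable.
\end{proposition}

\begin{proof}
We use Lemma~\ref{le:fam} with $\fP=\fP_Y$.

\emph{Step 1: A fixed time.} Fix $t\ge0$, $m\in\N$ and $F\in\cF$, and let $N^P$ be the c\`adl\`ag martingale with $N^P_s=P[F|\cF_{s+}]$. For each $s$, the family $(N^P_s)$ is measurable by Lemma~\ref{le:fam}(iii). By \cite[I.4.47]{JS03},
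\[
  [Y^{\tau_m},N^P]_t=\lim_{n\to\infty}\sum_{k=1}^n\big(Y^{\tau_m}_{kt/n}-Y^{\tau_m}_{(k-1)t/n}\big)\big(N^P_{kt/n}-N^P_{(k-1)t/n}\big)
\]
in $P$-probability, so these brackets form a measurable family by Lemma~\ref{le:fam}(ii). Lemma~\ref{le:key} now shows that
\[
  P\mapsto E^P\big[\1_FM^P_{t\wedge\tau_m}\big]=E^P\big[[Y^{\tau_m},N^P]_t\big]
\]
is measurable. As $F$ was arbitrary, $(M^P_{t\wedge\tau_m})$ is a measurable family by Lemma~\ref{le:fam}(i). Finally, $D^P_t=\lim_m(Y_t-M^P_{t\wedge\tau_m})$ $P$-a.s., and $D^P_t$ is $P$-a.s.\ equal to an $\cF_t$-measurable variable by (P1). By Lemma~\ref{le:fam}(ii), the family $(D^P_t)$ has a $\cB(\fP_Y)\otimes\cF_t$-measurable version $\beta_t$.

\emph{Step 2: The paths.} For $q\in\Q_+$, let $v_q(P,\omega)\in[0,\infty]$ be the total variation of $r\mapsto\beta_r(P,\omega)$ on $\Q\cap[0,q]$. As a countable supremum, it is $\cB(\fP_Y)\otimes\cF_q$-measurable. Define
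\[
  \widehat D_t=\begin{cases}\displaystyle\lim_{r\downarrow t,\ r\in\Q,\ r>t}\beta_r&\text{if $v_q<\infty$ for some rational $q>t$},\\[2pt]0&\text{otherwise.}\end{cases}
\]
For given $(P,\omega)$, the first case occurs on an interval $[0,\zeta)$, possibly empty. There the limit exists and is right-continuous in $t$, so all paths of $\widehat D$ are right-continuous. Since $v_q$ increases with $q$, the variable $\widehat D_t$ is $\cB(\fP_Y)\otimes\cF_u$-measurable for every $u>t$. Hence $\widehat D$ is jointly measurable and $\widehat D(P,\cdot)$ is $\F_+$-adapted. For $P$-a.e.\ $\omega$ we have $\beta_r(P,\omega)=D^P_r(\omega)$ for all $r\in\Q_+$, and therefore $\zeta=\infty$ and $\widehat D(P,\omega)=D^P(\omega)$. Thus $\widehat D(P,\cdot)$ is indistinguishable from $D^P$, and it is $\F^P_+$-predictable by (P2).
\end{proof}

\section{The Set of Semimartingale Laws}\label{se:sem}

The martingale parts found above provide a candidate decomposition under laws outside $\fP_Y$ as well. To decide whether $Y$ is a semimartingale, it is enough to test this one candidate.

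\begin{proposition}\label{pr:borel}
For $Y$ as in Proposition~\ref{pr:can}, the set $\fP_Y$ is Borel.
\end{proposition}

\begin{proof}
By Step~1 above with $t=m$, the family $(M^P_{\tau_m})_{P\in\fP_Y}$ has a version $f_m$. A real function which is measurable for a trace $\sigma$-field extends measurably to the whole space: this is true for indicators by definition, and follows in general by taking limits of simple functions. We may thus assume that $f_m$ is defined and measurable on $\fP(\Omega)\times\Omega$. The set
\[
  \fP'=\big\{P\in\fP(\Omega):\ P[\tau_m\uparrow\infty]=1\text{ and }E^P[|f_m(P,\cdot)|]<\infty\text{ for all }m\big\}
\]
is Borel, and it contains $\fP_Y$ by \eqref{eq:loc} and Lemma~\ref{le:key}. For $P\in\fP'$, set
\[
  R^{P,m}_t=Y_{t\wedge\tau_m}-E^P\big[f_m(P,\cdot)\,\big|\,\cF^P_{t+}\big],
\]
using a c\`adl\`ag modification of the martingale. By Lemma~\ref{le:fam}(iii) with $\fP=\fP'$, the family $(R^{P,m}_q)_{P\in\fP'}$ has a version for each $q\in\Q_+$. Let $w_m(P,\omega)$ be the total variation of these versions over $q\in\Q_+$. Then $w_m$ is measurable and, by right-continuity, $w_m(P,\cdot)$ is $P$-a.s.\ the total variation of $R^{P,m}$ on $\R_+$. It remains to check that $\fP_Y$ equals the Borel set
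\[
  \fP''=\big\{P\in\fP':\ P[w_m(P,\cdot)<\infty]=1\text{ for all }m\big\}.
\]
If $P\in\fP_Y$, then $(M^P)^{\tau_m}$ is an $L^2$-bounded martingale with terminal value $f_m(P,\cdot)$. Hence $R^{P,m}=(D^P)^{\tau_m}$, whose total variation is finite as $\tau_m\le m$, and $P\in\fP''$. Conversely, if $P\in\fP''$, then each $Y^{\tau_m}$ is the sum of a martingale and a process of finite variation, and $\tau_m\uparrow\infty$ $P$-a.s. A process which is locally a semimartingale is a semimartingale \cite[I.4.25]{JS03}, so $P\in\fP_Y$.
\end{proof}

By Proposition~\ref{pr:filt}, we have $\fP_{sem}=\bigcap_{i=1}^d\fP_{\widetilde X^i}$. Therefore $\fP_{sem}$ is Borel, which is the first assertion of Theorem~\ref{th:main}. We still owe the comparison of the filtrations. The argument is independent of the preceding results and follows \cite{NN14}, except for a more direct localization.

\begin{proof}[Proof of Proposition~\ref{pr:filt}]
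We compare $\F$ with $\F^P_+$; the same argument applies with $\F_+$ in place of $\F$. By backward martingale convergence, a right-continuous $\F$-martingale is an $\F^P_+$-martingale. So a (canonical) decomposition in $\F$ is also one in $\F^P_+$.

Conversely, let $X$ be an $\F^P_+$-semimartingale and let $Y=M+D$ be the canonical decomposition of a component of $\widetilde X$. Every right-continuous, increasing, $\F^P_+$-predictable process is indistinguishable from a right-continuous, $\F$-predictable process \cite[Lemma~6.5.10]{WW90}. As $D$ is a difference of two processes of the former kind, we may take $D$ to be right-continuous and $\F$-predictable, with $D_0=0$. Then $M=Y-D$ and $M^*_t=\sup_{s\le t}|M_s|$ are right-continuous and $\F$-adapted. The times $\theta_n=\inf\{t:M^*_t\ge n\}$ satisfy $\{\theta_n\le t\}=\{M^*_t\ge n\}\in\cF_t$ and tend to infinity $P$-a.s. Since the jumps of $M$ are $P$-a.s.\ bounded, $M^{\theta_n}$ is a $P$-a.s.\ bounded $\F^P_+$-martingale. Being $\F$-adapted, it is an $\F$-martingale. Thus $Y=M+D$ is a canonical decomposition in $\F$, and $X$ is an $\F$-semimartingale.

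This also identifies the first characteristics. The second is the continuous part of $[X]$, which is a limit of Riemann sums and does not involve the filtration. For the third, (P1) shows that an $\F$-compensator of $\mu^X$ has the properties which characterize the $\F^P_+$-compensator.
\end{proof}

\section{Measurable Characteristics}\label{se:char}

We complete the proof of Theorem~\ref{th:main}, treating one characteristic at a time. By Proposition~\ref{pr:filt}, we may work in $\F^P_+$ under each $P\in\fP_{sem}$.

\begin{proof}[Proof of Theorem~\ref{th:main}(i)--(vi)]
\emph{The first characteristic.} Apply Proposition~\ref{pr:can} to the components of $\widetilde X$ and restrict to $\fP_{sem}$. This gives a jointly measurable version $B^P$ satisfying (ii).

\medskip
\emph{The second characteristic.} For $Y=X^i\pm X^j$, let
\[
  Q^c_t(Y)=Q_t(Y)-\sum_{0<s<t}(\Delta Y_s)^2
\]
where both terms are finite, and $Q^c_t(Y)=0$ otherwise. The sum is adapted and left-continuous with values in $[0,\infty]$, so $Q^c(Y)$ is $\cP$-measurable. Under $P\in\fP_{sem}$, we have $[Y]=\langle Y^c\rangle+\sum_{s\le\cdot}(\Delta Y_s)^2$, where $Y^c$ is the continuous local martingale part \cite[I.4.52]{JS03}. Taking left limits shows that $Q^c(Y)=\langle Y^c\rangle$ $P$-a.s. Let $C$ be the matrix with entries
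\[
  \tfrac14\big(Q^c(X^i+X^j)-Q^c(X^i-X^j)\big)
\]
where this matrix lies in $\Sd$, and $C=0$ elsewhere. Then $C$ is $\F$-predictable and, by polarization, a version of the second characteristic under every $P\in\fP_{sem}$. In particular, (iii) holds.

\medskip
\emph{The third characteristic.} The process $Z_t=\sum_{0<s<t}|\Delta X_s|^2\in[0,\infty]$ is $\cP$-measurable, and it is $P$-a.s.\ finite for $P\in\fP_{sem}$. With $e^{-\infty}=0$, define
\[
  V(\omega,t,x)=e^{-Z_t(\omega)}\big(1-e^{-|x|^2}\big),\qquad U=V*\mu^X.
\]
The summands of $U$ are the lengths of the intervals $(e^{-Z_s-|\Delta X_s|^2},e^{-Z_s}]$, which are disjoint and contained in $[0,1]$. Hence $U$ is a c\`adl\`ag, increasing, adapted process with $U_0=0$ and $U\le1$ on every path. Let $A^P$ be its drift, chosen as in Proposition~\ref{pr:can}. The drift of an integrable increasing process is its compensator \cite[I.3.17]{JS03}; that is, $A^P$ is $P$-a.s.\ increasing and
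\begin{equation}\label{eq:comp}
  E^P\bigg[\int_0^\infty H\,dA^P\bigg]=E^P\bigg[\int_0^\infty H\,dU\bigg]\quad\text{for all predictable }H\ge0.
\end{equation}
In particular, $E^P[A^P_\infty]\le1$ and (v) holds.

The finite measures
\[
  \kappa^P(\Gamma)=E^P\big[(\1_\Gamma V)*\mu^X_\infty\big],\quad\Gamma\in\cP\otimes\cB(\R^d),
\]
depend measurably on $P$. Apply Lemma~\ref{le:doob}(ii) on $(\Omega\times\R_+,\cP)$ to obtain their marginals $\rho^P$ and a kernel $\alpha$, and set
\[
  K^P(\omega,t,dx)=\frac{\1_{\{V(\omega,t,x)>0\}}}{V(\omega,t,x)}\,\alpha^P(\omega,t,dx).
\]
This kernel is even $\cB(\fP_{sem})\otimes\cP$-measurable, which implies (vi). Since $V(\omega,t,0)=0$ and $u\wedge1\le2(1-e^{-u})$ for $u\ge0$, we also have
\begin{equation}\label{eq:levy}
  K^P(\omega,t,\{0\})=0,\qquad\int(|x|^2\wedge1)\,K^P(\omega,t,dx)\le2e^{Z_t(\omega)}.
\end{equation}

Let $G$ be the set of all $(P,\omega)$ such that $Z(\omega)$ is finite and $A^P(\omega)$ is increasing. Both conditions can be tested at rational times, so $G$ is measurable, and its $P$-section has $P$-measure one. Define
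\[
  \nu^P(\omega,dt,dx)=K^P(\omega,t,dx)\,dA^P_t(\omega)\quad\text{for }(P,\omega)\in G,
\]
where $dA^P$ is the Stieltjes measure on $(0,\infty)$, and $\nu^P(\omega)=0$ otherwise. The decomposition claimed in the theorem then holds by definition. By \eqref{eq:levy}, $\nu^P(\omega)\in\oL$ for all $(P,\omega)$. The integrals \eqref{eq:test} of $\nu^P(\omega)$ are iterated integrals against finite kernels and thus measurable in $(P,\omega)$. Hence $(P,\omega)\mapsto\nu^P(\omega)$ is a Borel map into $\oL$.

Fix $P\in\fP_{sem}$ and a $\cP^P\otimes\cB(\R^d)$-measurable $W\ge0$. The process $W*\nu^P$ is the Stieltjes integral of the $\cP^P$-measurable process $H_t=\int W(t,x)\,K^P(t,dx)$ with respect to the increasing process $\1_G(P,\cdot)(A^P-A^P_0)$, which is $\cP^P$-measurable by (P2). So $W*\nu^P$ is $\cP^P$-measurable, which proves (iv). To compute its expectation, we may assume by (P1) that $W$ is $\cP\otimes\cB(\R^d)$-measurable. The right-hand side of \eqref{eq:comp} is then $\int H\,d\rho^P$, and therefore
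\[
  E^P[W*\nu^P_\infty]=\int H\,d\rho^P=\int_{\{V>0\}}\frac WV\,d\kappa^P=E^P\big[(W\1_{\{V>0\}})*\mu^X_\infty\big].
\]
On paths where $Z$ is finite, $V$ is positive at every atom of $\mu^X$, so the last term equals $E^P[W*\mu^X_\infty]$. Thus $\nu^P$ is the compensator of $\mu^X$ under $P$. This establishes (i) and finishes the proof.
\end{proof}

\begin{remark}
A footnote to \cite[Theorem~2.5]{NN14} offers a variant of $C$ with regular paths, which is also immediate. Let $\Omega_0\in\cF$ be the set on which the restriction of $C$ to $\Q_+$ is increasing and uniformly continuous on bounded sets. Then $P[\Omega_0]=1$ for all $P\in\fP_{sem}$. Let $\bar C$ be the continuous extension of that restriction on $\Omega_0$, and $\bar C=0$ elsewhere. This version of the second characteristic has only continuous, increasing paths. It is adapted, hence predictable, for the filtration obtained by adjoining the single set $\Omega_0$ to $\F$.
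\end{remark}

\end{document}
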